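\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\WF}{WF}
\newcommand{\vi}{{\sf (i)}\;}
\newcommand{\vii}{{\sf (ii)}\;}
\newcommand{\viii}{{\sf (iii)}\;}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\textbf{On oscillatory integrals at a critical point}}
\vskip 8mm

\begin{center}
\parbox{130mm}{\footnotesize{\sc Abstract}.
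Let $f$ be a real valued $C^\infty$ function of $n$ variables that has a
critical point. We prove that there is an amplitude $\varphi$, supported
arbitrarily near that point, such that the integral
$\int e^{itf}\varphi\,dx$ is not $O(t^{-a})$ for any $a>n/2$. The critical
point may be non-isolated or infinitely degenerate, and the exponent $n/2$ is
optimal. This extends Palamodov's conjecture, known for isolated analytic
singularities, to all smooth phases, and proves it in a sharp form.
For analytic $f$ with a $d$-dimensional critical set, we show that the
oscillation index is at least $-(n-d)/2$.\newline
\hphantom{x}\ We deduce that submersions are the only smooth maps that push
all smooth compactly supported measures forward to smooth measures. We also
find the wave front set of the direct image of a generic smooth measure under
any proper smooth map.}
\end{center}
\bigskip

\centerline{\sf Table of Contents}
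\begin{center}
\parbox{95mm}{\footnotesize
1.\quad{\tt Introduction}\newline
2.\quad{\tt A result on holonomic systems}\newline
3.\quad{\tt A family of rotated balls}\newline
4.\quad{\tt Oscillatory integrals}\newline
5.\quad{\tt Further consequences of the lower bound}}
\end{center}

\section{Introduction}

\subsection{}
Let $U\subset\R^n$ be an open set, $n\geq 1$, and let $f:U\to\R$ be a
$C^\infty$ function. Given $\varphi\in C_c^\infty(U)$, we put
\begin{equation}\label{I}
I_f(t,\varphi):=\int_U e^{itf(x)}\varphi(x)\,dx,\qquad t>0 .
\end{equation}
If $f$ has no critical points, this integral decays faster than any power of
$t$. If $\varphi$ is supported near a nondegenerate critical point and does not
vanish there, the integral has size $t^{-n/2}$. Our main result
(Theorem \ref{main}) is a converse: {\em at any critical point of any smooth
function, there is an amplitude for which \eqref{I} is not $O(t^{-a})$ for any
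$a>n/2$}. In Arnold's terminology, the singularity index of a critical point is
never negative.

The difficulty is cancellation. Volume estimates for the sets
$\{|f-f(x_0)|<\eps\}$ can only exclude rates of decay when the critical
exponent is at most $1$. Beyond that range, the contributions of the regions
$f>f(x_0)$ and $f<f(x_0)$ may cancel, and the rate suggested by the Newton
polyhedron need not be attained, see \cite{V}, \cite[Ch.~6]{AGV}. It is not
even clear, a priori, that a critical point contributes anything modulo
$O(t^{-\infty})$.

For an analytic phase, \eqref{I} has an asymptotic expansion in powers and
logarithms of $t$. When the complexified critical point is isolated, Malgrange
\cite{M} expressed that expansion through periods over a class that $\R^n$
defines in the homology of the Milnor fiber. The assertion that the expansion
cannot vanish for all $\varphi$ is known as Palamodov's conjecture, cf.\
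\cite{Pa}. It was proved for isolated analytic singularities by Jeddi \cite{J};
see \cite{Ba} for a topological description of the terms that occur in that
setting. As far as we know, neither the nonvanishing for general smooth phases
nor the bound $n/2$ has been established before. There is a known counterpart
over $\C$: the largest nontrivial pole of the zeta function of a holomorphic
function is minus its minimal exponent \cite{DLY}, and the minimal exponent of
a singular point is at most $n/2$, \cite{S}. That theory does not determine
which exponents are seen by the real cycle $\R^n$.

\subsection{}
The proof uses a duality between two integrals that decay at the same rate.
We first replace $tf$ by a polynomial phase $tP+\omega t^\delta\sum x_j^2$.
Here $P$ approximates $f$ to high order, $\Im\omega>0$, and $\delta>0$ is small.
Next, we move a small real ball $D$ inside $\C^n$ so that the values of $P$ turn
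through the angle $\pi$. Since the origin is a critical point, the points of $D$
turn, up to a small error, through positive angles that are at most $\pi/2$.
The resulting ball $Z$ therefore meets $D$ at the origin only, with intersection
number $\pm1$. A bilinear identity then shows that the product of a suitable
integral over $D$ and a suitable integral over $Z$ has size at least $t^{-n}$.
On the other hand, the integrals over the moving ball satisfy a holonomic
system up to exponentially small errors, so their rate of decay does not change
along the way. This yields the exponent $n/2$.

The motion of $D$ is a version of the geometric monodromy constructed on a
resolution by Clemens \cite{C}. The way the critical point enters is the same as
in A'Campo's theorem \cite{AC} on the Lefschetz number of the monodromy. The
bilinear identity is an explicit form of Pham's duality between Lefschetz
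thimbles \cite{Ph}.

Section 2 deals with the holonomic system and Section 3 with the geometry. The
main theorem is proved in Section 4. Section 5 gives applications to direct
images of measures and to real zeta functions.

\section{A result on holonomic systems}

\subsection{}
By a {\em sector} we mean a set $S=\{s\mid |s|>R,\ \arg s\in J\}$ on the Riemann
surface of the logarithm, where $J$ is a bounded open interval. We increase $R$
freely. A function on $S$ is {\em flat} if it is $O(|s|^{-k})$ for every $k$. It
is {\em negligible} if it is $O(e^{-c|s|})$ for some $c>0$.

Let $y=(y_1,\dots,y_n)$, write $\p_j=\p/\p y_j$, and fix a polynomial
$\Psi\in\C[s,y]$. Let $p\mapsto G[p]$ be a linear map from $\C[y]$ to the space of
$C^\infty$ functions on $S$. We extend it to $\C(s)[y]$ by $\C(s)$-linearity.

\begin{theorem}\label{rays}
Assume that, for every $p\in\C[y]$, the function $G[p]$ is bounded and the
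functions
\begin{equation}\label{approx}
G[\p_jp+ip\,\p_j\Psi]\quad(1\le j\le n),\qquad
\p_sG[p]-G[ip\,\p_s\Psi],\qquad \p_{\bar s}G[p]
\end{equation}
are negligible. Let $p\in\C[y]$ and $b\in\R$ be such that $G[p]=O(|s|^{-b})$ along
one ray of $S$. Then $G[p]=O(|s|^{-b+\eps})$ along every ray of $S$, for every
$\eps>0$.
\end{theorem}

We will deduce this from the asymptotic theory of ordinary differential equations.

\subsection{Reminder on irregular singular points}\label{HT}
Let $A(s)$ be a square matrix of rational functions. We use two classical facts,
due to Hukuhara and Turrittin; see \cite[\S19]{W} and \cite[Ch.~7]{PS}. Every
direction is contained in a sector on which the following hold.
\smallskip

{\sf (a)} The system $Y'=AY$ has a holomorphic fundamental matrix
$H(s)s^Le^{Q(s)}$. Here $L$ is constant, $Q$ is diagonal, and the entries of $Q$
are polynomials in some root $s^{1/m}$ without constant term. The matrix $H$ has
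an asymptotic expansion that is invertible over $\C((s^{-1/m}))$.

{\sf (b)} For any flat holomorphic vector $g$, the equation $Y'=AY+g$ has a flat
holomorphic solution on a possibly smaller sector about the same direction.

\begin{lemma}\label{expansion}
Let $Y$ be a bounded smooth vector function on $S$ such that $\p_sY-AY$ and
$\p_{\bar s}Y$ are negligible. Then $Y$ has an asymptotic expansion
\begin{equation}\label{series}
Y\sim\sum\nolimits_{\lambda,k}c_{\lambda,k}\,s^{-\lambda}(\log s)^k
\end{equation}
along each ray of $S$, with coefficients that do not depend on the ray. For any
$b$, only finitely many terms have $\Re\lambda\le b$.
\end{lemma}

\begin{proof}
Fix a direction $\phi$ and a narrow sector $S'\subset S$ about it. Let
$\p_{\bar s}Y=O(e^{-c|s|})$ and put $E(s):=\exp(-c\,e^{-i\phi}s/2)$. The function
$E$ is flat on $S'$, and $E^{-1}\p_{\bar s}Y$ is bounded and integrable there.
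Hence the function
\[
w(s):=\frac{E(s)}{\pi}\int_{S'}
\frac{\p_{\bar\zeta}Y(\zeta)}{E(\zeta)(s-\zeta)}\,d\Re\zeta\,d\Im\zeta
\]
is flat, and $Y-w$ is holomorphic. The holomorphic vector $g:=(\p_s-A)(Y-w)$ is
the sum of a flat function and of the distribution $-\p_sw$. We apply the mean
value property of $g$, with a smooth radial kernel supported in the unit disc,
and integrate by parts. This shows that $g$ is flat on a narrower sector. By
{\sf (a)} and {\sf (b)}, after narrowing the sector again, we get
\[
Y=Hs^Le^{Q}v+(\text{a flat function})
\]
for a constant vector $v$.

Since $Y$ is bounded, $e^Qv$ has at most polynomial growth. Suppose that
$v_j\neq0$ and that $Q_j$ is nonzero, with leading term $\gamma s^\nu$. Then
$\Re(\gamma s^\nu)\le0$ on an open sector about $\phi$. This forces
$\Re(\gamma s^\nu)<0$ on that sector, so $e^{Q_j}$ is flat on any strictly
narrower one. Thus, only the indices with $Q_j=0$ contribute modulo flat
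functions. We obtain an expansion \eqref{series} that is valid in all directions
near $\phi$.

A nonzero finite linear combination of the functions $s^{i\beta}(\log s)^k$,
$\beta\in\R$, does not tend to zero along a ray. Therefore, the coefficients in
\eqref{series} are determined by the restriction of $Y$ to any one ray. They are
locally constant functions of the direction, hence constant.
\end{proof}

\subsection{Proof of Theorem \ref{rays}}
The module $\C(s)[y]\,e^{i\Psi}$ is holonomic over the Weyl algebra in the
variables $y$ with coefficients in the field $\C(s)$. By Bernstein's theorem, see
\cite[Ch.~1, \S6]{Bj}, its top de Rham cohomology
\[
\C(s)[y]\Big/\sum\nolimits_j(\p_j+i\p_j\Psi)\,\C(s)[y]
\]
has finite dimension over $\C(s)$. Choose $p_1=p,p_2,\dots,p_N\in\C[y]$ that span
this quotient. In the quotient we have $ip_k\p_s\Psi=\sum_lA_{kl}(s)p_l$, for some
rational functions $A_{kl}$.

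By \eqref{approx}, Lemma \ref{expansion} applies to
$Y=(G[p_1],\dots,G[p_N])$. The bound along one ray shows that the expansion of
$G[p]$ has no terms with $\Re\lambda<b$. The same expansion holds along every
ray, and the theorem follows.\qed

\section{A family of rotated balls}

\subsection{}
We call a polynomial $P$ on $\C^n$ {\em admissible} if $P(0)=0$, $dP(0)=0$, and
$0$ is a regular value of $P$ on $\C^n\smallsetminus\{0\}$. We write $|x|$ for the
Hermitian norm on $\C^n$.

\begin{theorem}\label{rot}
Let $P$ be admissible. There is $c_0\in(0,\frac12]$ with the following property.
For any $\kappa\in(0,1)$, there exist a closed ball $D\subset\R^n$ centered at $0$
and a continuous map
\[
[-4,4]\times D\to\C^n,\qquad(\theta,x)\mapsto h_\theta(x),
\]
which is smooth for $x\ne0$, satisfies $h_0(x)=x$ and $h_\theta(0)=0$, and is such
that:

\vi $P(h_\theta(x))=e^{i\theta}P(x)$.

\vii For $x\neq0$, there are $\rho=\rho(\theta,x)\in[c_0,\frac12]$ and
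$z=z(\theta,x)\in\C^n$, depending continuously on $(\theta,x)$, with
\[
h_\theta(x)=e^{i\theta\rho}(x+z),\qquad |z|\le\kappa|x| .
\]

\viii The parametrized balls $Z_\theta:=h_\theta(D)$ have uniformly bounded
$n$-dimensional volume. For every smooth $(n-1)$-form $\eta$ on $\C^n$, one has
$\int_{Z_\theta}d\eta=\int_{\p D}h_\theta^*\eta$.
\end{theorem}

\subsection{Proof of Theorem \ref{rot}}
Let $\mathfrak m$ be the ideal of $0\in\C^n$. By \cite{Hi}, there is a projective
log resolution $\sigma:X\to\C^n$ of the ideal $P\cdot\mathfrak m$ which is an
isomorphism over $\C^n\smallsetminus\{0\}$. Near any point of $\sigma^{-1}(0)$,
there are holomorphic coordinates $w$, centered at that point, such that
\[
P\circ\sigma=u(w)\,w^b,\qquad \sigma=w^a\,v(w).
\]
Here $u$ is a unit, $v$ is a $\C^n$-valued function with $v(0)\neq0$, and $a,b$ are
multi-indices with $a\neq0$. Since $P\in\mathfrak m^2$, we have $b_j\ge2a_j$ for
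all $j$. Let $c_0$ be the least of the ratios $a_j/b_j$ with $a_j>0$. There are
only finitely many such ratios, one for each component of $\sigma^{-1}(0)$.

Put $\kappa_1:=\frac14\log(1+\kappa)$. In a chart as above, choose $j$ with $a_j>0$
and set
\[
\zeta:=\frac{w_j\p_{w_j}}{b_j+w_j(\p_{w_j}u)/u}.
\]
This holomorphic vector field satisfies $\zeta(P\circ\sigma)=P\circ\sigma$. The
vector $\zeta(\sigma)-(a_j/b_j)\sigma$ is the product of $w^a$ and a function that
vanishes at $w=0$. After shrinking the chart, its norm is at most
$\kappa_1|\sigma|$.

In each chart, take the real vector field that acts on holomorphic functions as
$i\zeta$. We glue these fields by a partition of unity. Since $\sigma$ is proper,
we get a smooth real vector field $\xi$ and a smooth function $\varrho$, defined on
$\{|\sigma|<3r\}$ for some $r>0$, such that
\begin{equation}\label{xi}
\xi(P\circ\sigma)=i\,P\circ\sigma,\qquad
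|\xi(\sigma)-i\varrho\,\sigma|\le\kappa_1|\sigma|,\qquad
c_0\le\varrho\le\tfrac12 .
\end{equation}
Let $H_\theta$ be the flow of $\xi$. In time $|\theta|\le4$, the function
$|\sigma|$ changes by a factor of at most $e^{4\kappa_1}<2$. So $H_\theta$ is
defined for $|\theta|\le4$ near the compact set $\{|\sigma|\le r\}$. Let $D$ be the
real ball of radius $r$, and put $h_\theta:=\sigma\circ H_\theta\circ\sigma^{-1}$ on
$D\smallsetminus\{0\}$.

Part (i) follows from the first equation in \eqref{xi}. To prove (ii), let $\rho$
be the mean value of $\varrho$ on the trajectory between the times $0$ and
$\theta$. By \eqref{xi}, the vector $\tilde x(\theta):=e^{-i\theta\rho}h_\theta(x)$
satisfies $|\tilde x'|\le\kappa_1|\tilde x|$. Gronwall's inequality gives
$|\tilde x(\theta)-x|\le(e^{4\kappa_1}-1)|x|=\kappa|x|$. This proves (ii), and also
continuity at $x=0$.

The set $\sigma^{-1}(D\smallsetminus\{0\})$ is a relatively compact semialgebraic
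manifold, so it has finite volume. The map $\sigma\circ H_\theta$ has bounded
derivatives on its closure. This gives the volume bound in (iii).

Finally, let $\Sigma_\epsilon\subset D$ be the sphere of radius $\epsilon$. The
manifolds $\sigma^{-1}(\Sigma_\epsilon)$ form a semialgebraic family inside a
compact set. Their $(n-1)$-dimensional volumes are therefore bounded, by the
Cauchy--Crofton formula. Thus, $h_\theta(\Sigma_\epsilon)$ is a cycle of bounded
volume that lies in the ball of radius $2\epsilon$. Forms with constant
coefficients integrate to zero over this cycle. Hence
$\int_{\Sigma_\epsilon}h_\theta^*\eta=O(\epsilon)$. We apply Stokes' formula to the
shell $\epsilon\le|x|\le r$ and let $\epsilon\to0$. This completes the
proof.\qed

\subsection{A bilinear identity}
Given a polynomial $\Phi$ on $\C^n$, we put
\[
g(x,y):=\int_0^1\nabla\Phi\big(y+\lambda(x-y)\big)\,d\lambda,
\quad\text{so that}\quad
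\Phi(x)-\Phi(y)=\langle x-y,\,g(x,y)\rangle .
\]
Here $\langle u,v\rangle=\sum u_jv_j$. Let $J_\Phi\in\C[x,y]$ be the Jacobian
determinant of the map $(x,y)\mapsto(x-y,\,g(x,y))$.

\begin{proposition}\label{pairing}
In Theorem \ref{rot}, let $\kappa<\sin(\pi c_0)$. Let $\Phi_t$, $t\ge1$, be
polynomials of bounded degree whose coefficients are $O(t)$. Assume that, for
some $\delta\in(0,1]$,
\begin{equation}\label{pos}
\Im\big(\Phi_t(x)-\Phi_t(h_\pi(x'))\big)\ \ge\ \kappa\,t^\delta\,(|x|^2+|x'|^2),
\qquad\forall x,x'\in D.
\end{equation}
Then, one has
\[
\lim_{t\to\infty}\ \Big|\int_{D\times Z_\pi}
e^{i(\Phi_t(x)-\Phi_t(y))}\,J_{\Phi_t}(x,y)\,dx\wedge dy\,\Big|=(2\pi)^n .
\]
\end{proposition}

\begin{proof}
We first consider the difference map
\[
\Delta:\ D\times D\to\C^n,\qquad
\Delta(x,x')=x-h_\pi(x')=x-e^{i\pi\rho}(x'+z).
\]
Deform $\rho$ to $\frac12$ and $z$ to $0$ linearly. Throughout this homotopy, the
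imaginary part of the map has norm at least $(\sin(\pi c_0)-\kappa)|x'|$, and the
map equals $x$ when $x'=0$. So the homotopy has no zeros on $\p(D\times D)$. It
ends at the linear isomorphism $(x,x')\mapsto x-ix'$. We conclude that
$|\Delta|\ge r_0$ on $\p(D\times D)$, for some $r_0>0$, and that $\Delta$ has degree
$\pm1$ over the ball $|u|<r_0$.

Let $\Omega:=e^{i\langle u,v\rangle}du\wedge dv$, a closed $2n$-form on
$\C^n\times\C^n$. With $g$ attached to $\Phi_t$, define smooth maps
\[
K_\lambda(x,y):=\big(x-y,\ (1-\lambda)\,g(x,y)+\lambda\, it\,(\bar x-\bar y)\big),
\qquad0\le\lambda\le1 .
\]
The integral in the proposition is $\int_{D\times Z_\pi}K_0^*\Omega$. On the
boundary of $D\times Z_\pi$, inequality \eqref{pos} gives
\[
K_\lambda^*\Im\langle u,v\rangle
=(1-\lambda)\Im\big(\Phi_t(x)-\Phi_t(y)\big)+\lambda t|x-y|^2\ \ge\ c\,t^\delta,
\]
with $c>0$ independent of $\lambda$ and $t$. The first derivatives of $K_\lambda$ in
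$(\lambda,x,y)$ are $O(t)$ on bounded sets. Stokes' formula holds on
$D\times Z_\pi$, by Theorem \ref{rot}(iii). The homotopy formula now shows that the
integrals of $K_0^*\Omega$ and $K_1^*\Omega$ over $D\times Z_\pi$ differ by
$O(t^{2n}e^{-ct^\delta})$.

Further, we have
\[
\int_{D\times Z_\pi}K_1^*\Omega
=(it)^n\int_{\C^n}N(u)\,e^{-t|u|^2}\,du\wedge d\bar u,
\]
where $N(u)$ is the signed number of points in $\Delta^{-1}(u)$. The function $N$ is
integrable, since $Z_\pi$ has finite volume. For almost all $u$ with $|u|<r_0$, it
equals the degree $\pm1$. Hence, the absolute value of the last integral tends to
$t^n\cdot2^n\cdot(\pi/t)^n=(2\pi)^n$.
\end{proof}

\section{Oscillatory integrals}

\subsection{}
We now state the main result of the paper. Recall the notation \eqref{I}.

\begin{theorem}\label{main}
Let $f:U\to\R$ be a $C^\infty$ function on an open set $U\subset\R^n$. Let $x_0$ be a
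critical point of $f$, and let $V\subset U$ be any open neighborhood of $x_0$.

\vi There exists $\varphi\in C_c^\infty(V)$ such that
\[
\limsup_{t\to\infty}\ t^{a}\,|I_f(t,\varphi)|=\infty,\qquad\forall a>n/2 .
\]

\vii Assume, in addition, that $f$ is real analytic and that its real critical set
has dimension $d$ at $x_0$. Then there exists $\varphi\in C_c^\infty(V)$ such that
\[
\limsup_{t\to\infty}\ t^{(n-d)/2}\,|I_f(t,\varphi)|>0 .
\]
\end{theorem}

The functions $x_1^2+\dots+x_{n-d}^2$ show that neither exponent can be improved.
Since nonnegative test functions span $C_c^\infty(V)$, one may take $\varphi\ge0$ in
both parts.

Put $q(x):=x_1^2+\dots+x_n^2$, a polynomial on $\C^n$. We are going to reduce the
theorem to the following statement about polynomial phases.

\begin{proposition}\label{poly}
Let $P$ be an admissible polynomial with real coefficients. Let $\ell\ge2$ be an
integer, put $\delta:=1/\ell$, and let $a\in\R$. Assume that
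\begin{equation}\label{hyp}
\int_{\R^n}e^{i(tP+\omega t^\delta q)}\,p\,dx=O(t^{-a}),\qquad t\to\infty,
\end{equation}
for every $p\in\C[x]$ and every $\omega\in\C$ with $\Im\omega>0$. Then $a\le n/2$.
\end{proposition}

\subsection{Reduction of Theorem \ref{main}(i) to Proposition \ref{poly}}
We may assume that $x_0=0$ and $f(0)=0$. Let $K\subset V$ be a closed ball centered
at $0$, and let $C^\infty_K$ be the Fr\'echet space of smooth functions supported in
$K$. Suppose that (i) fails. Then $C^\infty_K$ is the union of the closed, convex,
symmetric sets
\[
\{\varphi\ \mid\ |I_f(t,\varphi)|\le k\,t^{-n/2-1/k},\ \ \forall t\ge1\},
\qquad k=1,2,\dots .
\]
By Baire's theorem, one of them is a neighborhood of zero. So there are $a>n/2$,
$C>0$ and an integer $M\geq 0$ such that
\begin{equation}\label{uniform}
|I_f(t,\varphi)|\le C\,t^{-a}\,\|\varphi\|_{C^M},\qquad
\forall t\ge1,\ \varphi\in C^\infty_K .
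\end{equation}
Choose an integer $\ell\ge2$ such that $a-M\delta>n/2$, where $\delta=1/\ell$. Put
$N:=M+4\ell$.

Let $T$ be the Taylor polynomial of $f$ of order $N-1$ at $0$. The map
$(x,\beta)\mapsto T(x)+\sum_j\beta_jx_j^N$ is a submersion on
$(\C^n\smallsetminus\{0\})\times\C^n$. By generic smoothness, the polynomial
$P:=T+\sum_j\beta_jx_j^N$ is admissible for all $\beta$ in a nonempty Zariski open
subset of $\C^n$. We fix a real $\beta$ in that subset. The function $P-f$ vanishes
to order $N$ at the origin.

Let $\chi\in C_c^\infty(\R^n)$ be equal to $1$ near $0$. Given $p$ and $\omega$ as in
Proposition \ref{poly}, we put
\[
\varphi_t(x):=\chi(t^{\delta/4}x)\,p(x)\,
\exp\big(i\omega t^\delta q(x)+it(P-f)(x)\big).
\]
For large $t$, we have $\varphi_t\in C_K^\infty$. On the support of $\varphi_t$, the
derivatives of $t(P-f)$ of order at most $M$ are
$O(t\cdot t^{-(N-M)\delta/4})=O(1)$. Those of $t^\delta q$ are $O(t^\delta)$, and the
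exponential has modulus at most $1$. Thus, $\|\varphi_t\|_{C^M}=O(t^{M\delta})$.

The integral $I_f(t,\varphi_t)$ differs from the one in \eqref{hyp} by
$O(\exp(-ct^{\delta/2}))$, for some $c>0$. Therefore, \eqref{uniform} shows that
\eqref{hyp} holds with the exponent $a-M\delta>n/2$. This contradicts Proposition
\ref{poly}.\qed

\subsection{Proof of Proposition \ref{poly}}
Let $c_0$ be as in Theorem \ref{rot}. Choose $c$ with $0<c\le c_0$ and $2c<\delta$,
and put
\[
\kappa:=\tfrac14\sin(\pi c/2),\qquad\omega_0:=e^{i\pi(\delta-c)},\qquad
\Psi(s,y):=s^\ell P(y)+\omega_0\,s\,q(y).
\]
Let $D$, $h_\theta$ and $Z_\theta$ be given by Theorem \ref{rot} for this $\kappa$. Let
$S$ be the sector formed by the points
\[
s=|s|\,e^{-i\delta\theta},\qquad |s|>1,\qquad-\pi c/2<\theta<\pi+\pi c/2 .
\]
We view $\theta$ as a function of $s\in S$. Note that $|\theta|<4$.

\begin{lemma}\label{phase}
For all $s\in S$ and $x\in D$, one has
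$\Im\Psi(s,h_\theta(x))\ge\kappa\,|s|\,|x|^2$.
\end{lemma}

\begin{proof}
By Theorem \ref{rot}(i), the number $s^\ell P(h_\theta(x))=|s|^\ell P(x)$ is real. By
Theorem \ref{rot}(ii), for $x\neq0$ we have
\[
\omega_0\,s\,q(h_\theta(x))=|s|\,e^{i\gamma}\,q(x+z),\qquad
\gamma=\pi(\delta-c)+\theta(2\rho-\delta).
\]
Here $2c-\delta\le2\rho-\delta\le1-\delta$, where $2c-\delta<0<1-\delta$. It follows
that $\pi c\le\gamma\le\pi-\pi c$ when $0\le\theta\le\pi$. Since $|2\rho-\delta|\le1$,
we get $\pi c/2\le\gamma\le\pi-\pi c/2$ on all of $S$. So $\sin\gamma\ge4\kappa$. It
remains to note that $\big|q(x+z)-|x|^2\big|\le3\kappa|x|^2$.
\end{proof}

For $p\in\C[y]$, we define
\[
G[p](s):=\int_{Z_{\theta(s)}}e^{i\Psi(s,y)}\,p(y)\,dy .
\]
We claim that Theorem \ref{rays} applies to these functions.

First, $G[p]$ is bounded, by Lemma \ref{phase} and the volume bound in Theorem
\ref{rot}(iii). Next, the form $e^{i\Psi}(\p_jp+ip\,\p_j\Psi)\,dy$ is the differential
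of $e^{i\Psi}p\;\iota_{\p_j}dy$. Its integral over $Z_\theta$ is an integral over
$h_\theta(\p D)$, which is negligible by Lemma \ref{phase}.

To check the remaining conditions, treat $s$ and $\theta$ as independent variables.
Put $\alpha_s:=e^{i\Psi}p\,dy$ and $\mathcal G(s,\theta):=\int_{Z_\theta}\alpha_s$. The
form $\alpha_s$ has a primitive that is holomorphic in $(s,y)$. By Theorem
\ref{rot}(iii), the function $\mathcal G$ is therefore smooth, and it is holomorphic
in $s$. Cartan's formula gives
\[
\p_s\mathcal G=\int_{Z_\theta}i(\p_s\Psi)\,\alpha_s,\qquad
\p_\theta\mathcal G=\int_{\p D}h_\theta^*\big(\iota_{\p_\theta h_\theta}\alpha_s\big).
\]
At $\theta=\theta(s)$, the second integral is negligible, again by Lemma
\ref{phase}. The first derivatives of $\theta(s)$ are bounded, so the claim follows
from the chain rule.

On the ray $\theta=0$, put $s=t^\delta$. Then $G[p](s)$ differs from the integral in
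\eqref{hyp}, with $\omega=\omega_0$, by a negligible term. Hence it is
$O(|s|^{-\ell a})$. On the ray $\theta=\pi$, put $s=t^\delta e^{-i\pi\delta}$. There we
have
\[
\Psi(s,\cdot)=-\Phi_t,\qquad\text{where}\quad
\Phi_t:=tP+e^{i\pi(1-c)}\,t^\delta q .
\]
Note that $\Im e^{i\pi(1-c)}=\sin(\pi c)\ge\kappa$. From \eqref{hyp} and from Theorem
\ref{rays}, respectively, we obtain
\begin{equation}\label{two}
\int_De^{i\Phi_t}\,p\,dx=O(t^{-a}),\qquad
\int_{Z_\pi}e^{-i\Phi_t}\,p\,dy=O(t^{-a+\eps}),
\end{equation}
for every polynomial $p$ and every $\eps>0$.

We have $\Im\Phi_t(x)\ge\kappa t^\delta|x|^2$ on $D$. Together with Lemma \ref{phase}
for $\theta=\pi$, this gives \eqref{pos}. Thus, Proposition \ref{pairing} applies.
The polynomial $J_{\Phi_t}$ is a determinant with $n$ constant rows and $n$ rows whose
coefficients are $O(t)$. It has bounded degree, and its coefficients are $O(t^n)$.
Expanding it in monomials and using \eqref{two}, we get
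\[
(2\pi)^n+o(1)=O(t^{\,n-2a+\eps}).
\]
Since $\eps>0$ is arbitrary, we conclude that $a\le n/2$.\qed

\subsection{Proof of Theorem \ref{main}(ii)}\label{analytic}
We may assume that $f(x_0)=0$ and that $f$ is not constant near $x_0$. After
shrinking $V$, the function $f$ vanishes on its critical set, and there is an
asymptotic expansion, see \cite[Ch.~6--7]{AGV},
\begin{equation}\label{asy}
I_f(t,\varphi)\sim\sum_{\alpha}\sum_{k=0}^{n-1}
c_{\alpha,k}(\varphi)\,t^{-\alpha}(\log t)^k,\qquad\varphi\in C_c^\infty(V).
\end{equation}
Here $\alpha$ runs over finitely many arithmetic progressions of positive rational
numbers. For small $\Re w>0$, the Mellin transform of $I_f$ is
\begin{equation}\label{mellin}
\mathcal M_f(w,\varphi):=\int_0^\infty t^{w-1}I_f(t,\varphi)\,dt
=\Gamma(w)\sum_\pm e^{\pm i\pi w/2}\int_{\pm f>0}|f|^{-w}\varphi\,dx .
\end{equation}
By \eqref{asy}, it extends meromorphically to $\Re w>0$. Its poles there are
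exactly the exponents $\alpha$ that occur in \eqref{asy}. So it suffices to find
$\varphi$ such that $\mathcal M_f(w,\varphi)$ has a pole in $(0,m/2]$, where
$m:=n-d\ge1$. Part (i) provides a pole in $(0,n/2]$ at any critical point of a
nonconstant analytic function. This settles the case $d=0$.

Let $d>0$. Replacing $x_0$ by a nearby point and changing analytic coordinates, we
may assume that $V=V'\times V''\subset\R^m\times\R^d$, and that $\{0\}\times V''$ consists
of critical points. Write $x=(y,z)$ and $f_z:=f(\cdot,z)$. Each function $f_z$ has a
critical point at $y=0$, with critical value $0$.

By \cite{Hi}, there is a proper surjective real analytic map $\varpi:Y\to V$, where
$Y$ is a manifold, which is an isomorphism over $\{f\ne0\}$. It can be chosen so
that $Y$ is covered by countably many charts in which $f\circ\varpi$ and the Jacobian
of $\varpi$ are monomials times units. By Sard's theorem, some $z_0\in V''$ is a
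regular value of the restriction of $z\circ\varpi$ to every coordinate subspace of
every chart. Near each point of $Y$ lying over $\{z=z_0\}$, there are then coordinates
$(u_1,\dots,u_m,z)$ in which $f\circ\varpi$ and the Jacobian are monomials in $u$
times units. In particular, $f_{z_0}$ is not constant near $0$.

We apply part (i) to $f_{z_0}$. This gives $\varphi_0\in C_c^\infty(V')$ such that
$\mathcal M_{f_{z_0}}(w,\varphi_0)$ has a pole at some $\alpha\in(0,m/2]$. Finitely
many of the charts $(u,z)$ cover $\varpi^{-1}(\operatorname{supp}\varphi_0\times\{z\})$
for all $z$ near $z_0$. Using a partition of unity, we write
$\mathcal M_{f_z}(w,\varphi_0)/\Gamma(w)$ as a finite sum of integrals
\[
\int_{\R_{>0}^m}\prod\nolimits_ju_j^{\,l_j-b_jw}\,\Theta(u,z,w)\,du .
\]
Here $l_j,b_j$ are nonnegative integers, and $\Theta$ is smooth, compactly supported
in $u$, and entire in $w$. Integration by parts yields a nonzero polynomial $B(w)$,
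independent of $z$, such that $B(w)\mathcal M_{f_z}(w,\varphi_0)$ is holomorphic for
$0<\Re w<m$ and continuous in $(w,z)$.

It follows that some coefficient $e(z)$ of the polar part of
$\mathcal M_{f_z}(w,\varphi_0)$ at $\alpha$ is continuous in $z$ and nonzero at $z_0$.
Choose a test function $\psi$, supported near $z_0$, with $\int e\,\psi\,dz\ne0$. By
Fubini's theorem and analytic continuation, we have
\[
\mathcal M_f(w,\varphi_0\otimes\psi)=\int\mathcal M_{f_z}(w,\varphi_0)\,\psi(z)\,dz .
\]
This function has a pole at $\alpha$, and the theorem is proved.\qed

\begin{remark}
We do not know whether, for every smooth $f$ with a critical point, some amplitude
satisfies $\limsup t^{n/2}|I_f(t,\varphi)|>0$. Nor do we know whether a degenerate
analytic critical point can have oscillation index exactly $-n/2$.
\end{remark}

\section{Further consequences of the lower bound}

\subsection{A characterization of submersions}
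Let $U\subset\R^n$ be open and let $F:U\to\R^k$ be a $C^\infty$ map.

\begin{corollary}\label{subm}
The following conditions are equivalent.

{\sf (a)} The map $F$ is a submersion.

{\sf (b)} The measure $F_*(\varphi\,dx)$ has a $C^\infty$ density for every
$\varphi\in C_c^\infty(U)$.

{\sf (c)} For every $\varphi\in C_c^\infty(U)$, the Fourier transform of
$F_*(\varphi\,dx)$ is $O(|\xi|^{-a})$ for some $a>n/2$.

{\sf (d)} The operator $g\mapsto g\circ F$ on smooth functions extends to a
sequentially continuous linear map $\mathcal D'(\R^k)\to\mathcal D'(U)$.
\end{corollary}

\begin{proof}
It is classical that (a) implies (b) and (d), see \cite[\S6.1]{H}, and (b) clearly
implies (c). Suppose that (a) fails. Then $f:=\langle\xi,F\rangle$ has a critical
point for some $\xi\ne0$. The integral $I_f(t,\varphi)$ is the value at $-t\xi$ of
the Fourier transform of $F_*(\varphi\,dx)$. So (c) fails, by Theorem \ref{main}(i).
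Further, the functions $t^ne^{it\langle\xi,\cdot\rangle}$ tend to zero in
$\mathcal D'(\R^k)$ as $t\to\infty$. Condition (d) would give $t^nI_f(t,\varphi)\to0$
for all $\varphi$, which Theorem \ref{main}(i) excludes.
\end{proof}

\subsection{Wave front sets}
Let $F:X\to Y$ be a proper $C^\infty$ map between manifolds, where $\dim X=n\geq 1$. We
put
\[
\Lambda_F:=\{(F(x),\xi)\in T^*Y\mid x\in X,\ \ \xi\ne0,\ \ \xi\circ dF_x=0\}.
\]
Integration by parts shows that $\WF(F_*\mu)\subset\Lambda_F$ for every smooth density
$\mu$ on $X$, cf.\ \cite[\S8.2]{H}. This inclusion turns out to be an equality for
generic $\mu$.

\begin{corollary}
One has $\WF(F_*\mu)=\Lambda_F$ for all $\mu$ outside a meager subset of the Fr\'echet
space of smooth densities on $X$.
\end{corollary}

\begin{proof}
Fix $(y,\xi)\in\Lambda_F$, and choose coordinates near $y$. The function
$f:=-\langle\xi,F\rangle$ has a critical point in $F^{-1}(y)$. Let $\chi_j$ be test
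functions, equal to $1$ near $y$, whose supports shrink to $y$. If
$(y,\xi)\notin\WF(F_*\mu)$, then $\mu$ belongs to one of the closed sets
\[
E_{j,k}:=\Big\{\mu\ \Big|\ \ \Big|\int_Xe^{itf}\,(\chi_j\circ F)\,\mu\Big|\le k\,t^{-n},
\ \ \forall t\ge1\Big\},\qquad j,k\ge1 .
\]
By Theorem \ref{main}(i), each $E_{j,k}$ spans a proper subspace, so it has empty
interior. We now let $(y,\xi)$ run over a countable dense subset of $\Lambda_F$, and
use that wave front sets are closed.
\end{proof}

\subsection{Real zeta functions}
Let $f$ be real analytic and nonconstant near $x_0$, with $f(x_0)=0$. Near $x_0$, one
has the meromorphic family of distributions
$(f+i0)^\lambda=f_+^\lambda+e^{i\pi\lambda}f_-^\lambda$.

\begin{corollary}
The family $(f+i0)^\lambda$ is entire on some neighborhood of $x_0$ if and only if
$df(x_0)\ne0$. If $df(x_0)=0$ and the critical set has dimension $d$ at $x_0$, then, on
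any neighborhood of $x_0$, the family has a pole in the interval $[-(n-d)/2,\,0)$.
\end{corollary}

\begin{proof}
If $df(x_0)\ne0$, the family is locally a pull-back of the entire family
$(x+i0)^\lambda$ on $\R$. In general, formula \eqref{mellin} reads
\[
\mathcal M_f(w,\varphi)=\Gamma(w)\,e^{i\pi w/2}\,\big\langle(f+i0)^{-w},\varphi\big\rangle .
\]
The factor $\Gamma(w)e^{i\pi w/2}$ has neither zeros nor poles for $\Re w>0$. The
required pole was found in \S\ref{analytic}.
\end{proof}

{\small
\begin{thebibliography}{AGV}

\bibitem[AC]{AC} N. A'Campo, {\em Le nombre de Lefschetz d'une monodromie.}
Indag. Math. {\bf 35} (1973), 113--118.

\bibitem[AGV]{AGV} V. Arnold, S. Gusein-Zade, A. Varchenko,
{\em Singularities of differentiable maps, Vol. II.} Birkh\"auser, 1988.

\bibitem[Ba]{Ba} D. Barlet, {\em Real canonical cycle and asymptotics of
oscillating integrals.} Nagoya Math. J. {\bf 171} (2003), 187--196.

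\bibitem[Bj]{Bj} J.-E. Bj\"ork, {\em Rings of differential operators.}
North-Holland, 1979.

\bibitem[C]{C} C. H. Clemens, {\em Picard--Lefschetz theorem for families of
nonsingular algebraic varieties acquiring ordinary singularities.}
Trans. Amer. Math. Soc. {\bf 136} (1969), 93--108.

\bibitem[DLY]{DLY} D. Davis, A. L\H{o}rincz, R. Yang, {\em Archimedean zeta
functions, singularities, and Hodge theory.} arXiv:2412.07849.

\bibitem[Hi]{Hi} H. Hironaka, {\em Resolution of singularities of an algebraic
variety over a field of characteristic zero, I, II.} Ann. of Math. {\bf 79}
(1964), 109--326.

\bibitem[H]{H} L. H\"ormander, {\em The analysis of linear partial differential
operators I.} Springer, 1983.

\bibitem[J]{J} A. Jeddi, {\em Preuve d'une conjecture de Palamodov.}
Topology {\bf 41} (2002), 271--287.

\bibitem[M]{M} B. Malgrange, {\em Int\'egrales asymptotiques et monodromie.}
Ann. Sci. \'Ecole Norm. Sup. {\bf 7} (1974), 405--430.

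\bibitem[Pa]{Pa} V. Palamodov, {\em Asymptotic expansions of integrals in complex
and real regions.} Math. USSR-Sb. {\bf 55} (1986), 207--236.

\bibitem[Ph]{Ph} F. Pham, {\em La descente des cols par les onglets de Lefschetz,
avec vues sur Gauss--Manin.} Ast\'erisque {\bf 130} (1985), 11--47.

\bibitem[PS]{PS} M. van der Put, M. Singer, {\em Galois theory of linear
differential equations.} Springer, 2003.

\bibitem[S]{S} M. Saito, {\em On microlocal $b$-function.}
Bull. Soc. Math. France {\bf 122} (1994), 163--184.

\bibitem[V]{V} A. Varchenko, {\em Newton polyhedra and estimation of oscillating
integrals.} Funct. Anal. Appl. {\bf 10} (1976), 175--196.

\bibitem[W]{W} W. Wasow, {\em Asymptotic expansions for ordinary differential
equations.} Interscience, 1965.

\end{thebibliography}}

\end{document}
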